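\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MMD}{\operatorname{MMD}}
\newcommand{\OT}{\operatorname{OT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Convergence of Gaussian kernel flows]{Convergence of the Gaussian maximum mean discrepancy flow and the Sinkhorn flow via energy structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove convergence for the Wasserstein gradient flows of the maximum mean discrepancy (MMD) with a Gaussian kernel and of the Sinkhorn divergence on the torus. For both flows and for every bandwidth, each smooth positive target is asymptotically stable, with logarithmic rates in Sobolev norms. For the MMD flow these rates are sharp. Moreover, the MMD flow converges from any given smooth positive density, however far from the target, for every sufficiently small fixed bandwidth, and its particle approximation reaches an error that is polynomially small in the number of particles. No noise or regularization is added. The proof adapts an idea of J.~Park from the theory of stratified fluids: coercivity of the second time derivative of an energy gains two powers of time for the velocity. We combine it with a description of Sobolev norms by the logarithm of the linearized operator, which replaces the commutator estimates that fail for Gaussian kernels.
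\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the long-time behavior of two gradient flows that are used to transport one probability density onto another. Let $\T^d=(\mathbb{R}/2\pi\mathbb{Z})^d$, $d\ge1$. We fix a smooth positive probability density $\nu$, called the target, and a bandwidth $h>0$. The periodic Gaussian kernel and its convolution operator are
\[
k(x):=\sum_{l\in\mathbb{Z}^d}(4\pi h^2)^{-d/2}e^{-|x+2\pi l|^2/4h^2},\qquad K\mu:=k*\mu=e^{h^2\Delta}\mu .
\]
Both models are continuity equations for a probability density $\rho$,
\begin{equation}\label{CE}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \rho(0)=\rho_0,
\end{equation}
and they differ in the law for the velocity:
\[
\begin{cases}
v=-\nabla K(\rho-\nu), & \text{(MMD)}\\
v=-\nabla(f-\tilde f), & \text{(Sinkhorn)}
\end{cases}
\]
where the potentials $f,g,\tilde f$ solve the Schr\"odinger systems
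\begin{equation}\label{Schr}
e^{-f}=K(e^{g}\nu),\qquad e^{-g}=K(e^{f}\rho),\qquad e^{-\tilde f}=K(e^{\tilde f}\rho).
\end{equation}

The target is a steady state of both flows, but the damping near it is extremely weak. For the MMD flow with constant $\nu$, the linearized damping rate of the frequency $\xi\in\mathbb{Z}^d$ is $|\xi|^2e^{-h^2|\xi|^2}$. Hence the frequencies that have been damped by time $t$ are at most of order
\[
N(t):=\sqrt{\log(e+t)} .
\]
All our rates are expressed through this function. We now discuss the background and state the results for each model in turn.

\subsection{The MMD flow}
The maximum mean discrepancy is defined by
\[
\MMD(\rho,\nu)^2:=\iint k(x-y)\,d(\rho-\nu)(x)\,d(\rho-\nu)(y),
\]
and (MMD) is the Wasserstein gradient flow of $\frac12\MMD(\cdot,\nu)^2$. It was introduced by Arbel, Korba, Salim and Gretton \cite{AKSG}. Since $k$ is smooth, solutions are unique and global, and they keep the Sobolev regularity of $\rho_0$. Whether they reach the target is much less clear, because the functional is not displacement convex. The convergence theorem of \cite{AKSG} for this flow assumes that a weighted negative Sobolev distance stays bounded along the whole trajectory. Other guarantees concern modified dynamics, with injected noise \cite{AKSG} or with a regularized discrepancy \cite{DrMMD,SrMMD}.

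For the unmodified flow, there has been considerable progress when the kernel has finite order. The Coulomb kernel was studied in \cite{BV,CCCF}, and energy kernels in \cite{RSW}; see also \cite{LR} on spectrally nonnegative interaction energies. The work closest to ours is that of Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF}. For the Riesz kernels $\hat k(\xi)=|\xi|^{-2s}$ on $\T^d$ and positive targets, they proved global exponential convergence when $s=1$ and local polynomial convergence when $s>1$. They treated the Stein variational flow by a related method in \cite{CCCF2}.

These local results rest on a Sobolev energy estimate, in which the commutator of the kernel operator with multiplication by $\nu$ is a lower order term. This is no longer so for the Gaussian. Multiplication by $\nu$ couples neighboring frequencies, and the ratio of their damping rates is unbounded. To our knowledge, convergence of the Gaussian MMD flow to a general smooth positive target has remained open, even for smooth data arbitrarily close to it. Our first theorem settles this local problem.

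\begin{theorem}\label{thm_local}
Let $m>\frac d2+4$ be an integer. There is $C=C(d,m,\nu)$ such that the following holds for every $h>0$, with $C_h:=C(h+h^{-1})^{C}$. If $\rho_0$ is a probability density with $\epsilon:=\|\rho_0-\nu\|_{H^m}\le C_h^{-1}$, then the solution of the MMD flow satisfies, for all $t\ge0$,
\begin{align}
\|\rho(t)-\nu\|_{H^r}&\le C_h\epsilon\,N(t)^{r-m}\quad\text{for } -1\le r\le m,\label{rate1}\\
\MMD(\rho(t),\nu)&\le C_h\epsilon\,(1+t)^{-1/2}N(t)^{-m-1},\label{rate2}\\
\int_0^\infty\|v(s)\|_{C^1}\,ds&\le C_h\epsilon .\label{rate3}
\end{align}
\end{theorem}

The polynomial dependence on $h$ allows us to remove the smallness assumption when the bandwidth is small.

\begin{theorem}\label{thm_global}
Let $m>\frac d2+4$ be an integer and let $\rho_0$ be any smooth positive probability density. There are $h_0>0$ and $C>0$, depending on $d,m,\nu,\rho_0$, such that for every $h\in(0,h_0]$ the solution of the MMD flow converges to $\nu$ as $t\to\infty$. More precisely, \eqref{rate1}--\eqref{rate3} hold with $C_h\epsilon$ replaced by $C$.
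\end{theorem}

In Theorem~\ref{thm_global} the bandwidth stays fixed as $t\to\infty$, and the limit is exactly $\nu$. The bound \eqref{rate3} also has a consequence for the particle system
\begin{equation}\label{particles}
\dot x_i=-\nabla K(\mu^n_t-\nu)(x_i),\qquad \mu^n_t:=\frac1n\sum_{i=1}^n\delta_{x_i(t)} .
\end{equation}

\begin{corollary}\label{cor_particles}
In the setting of Theorem~\ref{thm_local} or Theorem~\ref{thm_global}, let $x_1(0),\dots,x_n(0)$ be independent with law $\rho_0$. There is $C=C(d,m,\nu,\rho_0,h)$ such that for all $n\ge1$ and $\eta\in(0,1)$, with probability at least $1-\eta$,
\[
\MMD(\mu^n_t,\nu)^2\le C\Big(\frac1{1+t}+\frac1{\sqrt{\eta n}}\Big)\quad\text{for all }t\ge0 .
\]
\end{corollary}

We add some comments on these statements.

\begin{remark}
The rates \eqref{rate1} are sharp for every target. Indeed, take $\rho_0=\nu+\epsilon'\cos(jx_1)$, with $\epsilon'$ so small that Theorem~\ref{thm_local} applies. Since $\rho$ is bounded and $\frac{d}{dt}\MMD^2=-2\int\rho|v|^2$,
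\[
\|\rho(t)-\rho_0\|_{H^{-1}}\le C t^{1/2}\MMD(\rho_0,\nu)\le C\epsilon' t^{1/2}e^{-h^2j^2/2}.
\]
Given $t$, let $j$ be the integer part of a large ($h$-dependent) multiple of $N(t)$. Then the coefficient of $\cos(jx_1)$ in $\rho(t)-\nu$ is still at least $\epsilon'/2$, and so $\|\rho(t)-\nu\|_{H^r}\ge cN(t)^{r-m}\|\rho_0-\nu\|_{H^m}$ with $c$ independent of $t$.
\end{remark}

\begin{remark}
Only the size of the Fourier coefficients of $k$ is used in Theorem~\ref{thm_local}. Suppose that $k$ is even, $\hat k>0$, and $\log(e+1/\hat k(\xi))$ is comparable to $(1+|\xi|)^\beta$ for some $\beta\in(0,2]$. Then the same proof gives \eqref{rate1}--\eqref{rate3} with $N(t)=(\log(e+t))^{1/\beta}$ and a constant depending on $k$.
\end{remark}

\begin{remark}
We make no claim when the perturbation and the bandwidth are both large, when the densities vanish somewhere, or when the domain is $\mathbb{R}^d$. We have not tried to optimize the condition on $m$.
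\end{remark}

\subsection{The Sinkhorn flow}
Consider the entropic transport cost
\[
\OT(\rho,\nu):=\min_{\Gamma}\Big\{-\iint\log k(x-y)\,d\Gamma+\operatorname{KL}(\Gamma\,|\,\rho\otimes\nu)\Big\},
\]
where $\Gamma$ ranges over the couplings of $\rho$ and $\nu$. Up to normalization, it is the periodic version of quadratic entropic transport with regularization parameter $4h^2$. The Sinkhorn divergence is
\[
\cS(\rho,\nu):=\OT(\rho,\nu)-\tfrac12\OT(\rho,\rho)-\tfrac12\OT(\nu,\nu),
\]
and (Sinkhorn) is its Wasserstein gradient flow. Feydy et al.\ \cite{Feydy} proved that $\cS$ is positive definite and studied the flow numerically. Its well-posedness on compact convex domains is due to Carlier, Chizat and Laborde \cite{CCL}, and its convergence between Gaussian measures to Hardion and Lavenant \cite{HL}. We are not aware of a convergence theorem for general smooth targets.

\begin{theorem}\label{thm_sinkhorn}
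Let $m>\frac d2+4$ be an integer and $h>0$. There is $C=C(d,m,\nu,h)$ such that, if $\rho_0$ is a probability density with $\epsilon:=\|\rho_0-\nu\|_{H^m}\le C^{-1}$, then the Sinkhorn flow has a unique solution $\rho\in C([0,\infty);H^m)$. It satisfies \eqref{rate1} and \eqref{rate3} with $C$ in place of $C_h$, and
\[
\cS(\rho(t),\nu)\le C\epsilon^2\,t^{-1}N(t)^{-2m-2}\quad\text{for all }t>0 .
\]
\end{theorem}

\subsection{A sketch of the proof of Theorem~\ref{thm_local}}
Our starting point is Park's stability proof for stratified flows \cite{Park}, which was developed further in \cite{BJPW,BMN}. He observed that the second time derivative of the potential energy controls the vertical velocity. On average in time, the square of this velocity therefore decays faster than the energy by a factor $t^{-2}$. A related chain of distance, energy and dissipation was used by Otto and Westdickenberg \cite{OW}.

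Write $\sigma=\rho-\nu$ and $A=-\nabla\cdot(\nu\nabla\,\cdot\,)$. Here the role of the potential energy is played by the linearized Wasserstein distance $W=\la\sigma,A^{-1}\sigma\ra$. With $E=\MMD(\rho,\nu)^2$, we have
\[
W'=-2E+O(\|v\|_{C^1}W),\qquad E'\le-c\|v\|_{L^2}^2 .
\]
Suppose that $W\le\delta^2N^{-2m-2}$. The two relations then give
\[
\int_{t/2}^t\|v\|_{L^2}\,ds\le C\delta N(t)^{-m-1}.
\]
Since $W$ decays only logarithmically, both powers of $t$ are needed. At time $t$, a derivative of $v$ costs only a factor $N(t)$. Thus $\|v\|_{C^1}$ is integrable in time, and higher norms of $\sigma$ grow at most like powers of $N(t)$.

It remains to recover the decay of $W$. At this point we depart from \cite{Park} and use the linearized operator $L=AK$. A variational formula for its resolvent shows that $\sqrt{\log(e+L^{-1})}$ generates the usual Sobolev scale. No commutator is involved. It follows that $e^{-tL}$ is bounded on Sobolev spaces and trades each derivative for a factor $N(t)^{-1}$.

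Duhamel's formula from time $0$ would lose a derivative in the transport term. To estimate $\sigma(t)$, we start it instead at the time $t_1$ defined by $N(t_1)=N(t)^\theta$, where $\theta$ is slightly less than $1$. Before $t_1$, the velocity has frequencies much smaller than $N(t)$, and transport estimates suffice. After $t_1$, the velocity is small enough to compensate for the lost derivative.

\subsection{Organization of the paper}
Section~\ref{sec_prep} contains the lemmas on time averages and on the operator $L$. Theorem~\ref{thm_local} is proved in Section~\ref{sec_MMD}, Theorem~\ref{thm_global} and Corollary~\ref{cor_particles} in Section~\ref{sec_large}, and Theorem~\ref{thm_sinkhorn} in Section~\ref{sec_sink}. The appendix treats the limiting equation for $h=0$.

\subsection{Conventional notations}
We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\|w\|_{H^r}^2=\sum_\xi\la\xi\ra^{2r}|\hat w(\xi)|^2$, with Fourier coefficients taken in an orthonormal basis. The $L^2$ pairing is $\la\cdot,\cdot\ra$. The constants in $\lesssim$ and $\approx$ may depend on $d,m,\nu$, on the exponents involved, and on the data in the hypotheses (H1) and (H2) below. Unless we say otherwise, they do not depend on $h$ or on time. In $\lesssim_h$ and $\approx_h$ we allow an additional factor $(h+h^{-1})^C$. We often use that
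\begin{equation}\label{Nsub}
N\ge1,\qquad \max\{N(xy)^2,\,N(x+y)^2\}\le N(x)^2+N(y)^2\le2N(x)^2N(y)^2 .
\end{equation}

\section{Preparation: Time-average decay and a logarithmic scale of norms}\label{sec_prep}

\subsection{Time-average decay at logarithmic rates}
The next two lemmas are logarithmic counterparts of \cite[Lemmas 2.2 and 2.3]{Park}.

\begin{lemma}\label{lem_chain}
Let $\delta>0$, $q\ge0$ and $C_0\ge1$. Let $W,E\in C^1([0,T])$ and $z,b\in C([0,T])$ be nonnegative, with $\int_0^Tb\le C_0$ and
\[
W\le\delta^2N^{-2q},\qquad W'\le-E+bW+C_0z\sqrt W,\qquad E'\le-z^2/C_0 .
\]
Then, with $C=C(q,C_0)$,
\[
tE(t)\le C\delta^2N(t)^{-2q},\qquad \int_{t/2}^tz\,ds\le C\delta N(t)^{-q}\qquad\text{for all }t\in[0,T].
\]
\end{lemma}
\begin{proof}
Put $\vartheta=\delta N^{-q}$ and $\Theta=\sup_{t\le T}tE(t)/\vartheta(t)^2<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{zint}
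\int_{t/2}^tz\,ds\le\big(C_0\tfrac t2E(t/2)\big)^{1/2}\le(C_0\Theta)^{1/2}\vartheta(t/2).
\end{equation}
Since $E$ and $\vartheta$ are nonincreasing, integrating the inequality for $W'$ gives
\[
\tfrac t2E(t)\le\int_{t/2}^tE\,ds\le(1+C_0)\vartheta(t/2)^2+C_0\vartheta(t/2)\int_{t/2}^tz\,ds .
\]
As $\vartheta(t/2)\le C\vartheta(t)$, we get $\Theta\le C(1+\Theta^{1/2})$. Hence $\Theta\le C$, and \eqref{zint} gives the second claim.
\end{proof}

\begin{lemma}\label{lem_sum}
Let $Z\ge0$ satisfy $\int_0^{\min(1,T)}Z\le\delta$ and $\int_{t/2}^tZ\le\delta N(t)^{-q}$ for $1\le t\le T$. Then, for $s\in[0,T]$,
\[
\int_s^TN^pZ\,dt\lesssim\delta N(s)^{p-q+2}\ \text{ if }p<q-2,\qquad
\int_0^sN^pZ\,dt\lesssim\delta N(s)^{p-q+2}\ \text{ if }p>q-2 .
\]
\end{lemma}
\begin{proof}
For $j\ge1$, we have $N^2\approx j$ on $[2^{j-1},2^j]\cap[0,T]$. If this set is nonempty, it lies in $[t/2,t]$ with $t=\min(2^j,T)$. The integral of $N^pZ$ over it is therefore $\lesssim\delta j^{(p-q)/2}$. We sum over $j\gtrsim N(s)^2$ in the first case and over $j\lesssim N(s)^2$ in the second, and add the contribution of $[0,1]$ when it is present.
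\end{proof}

\subsection{A logarithmic scale of norms}
For a smooth positive function $\omega$, let $A_\omega=-\nabla\cdot(\omega\nabla\,\cdot\,)$, and let $A=A_\nu$. Let $X$ be the space of mean-zero elements of $H^{-1}$, with the equivalent inner product $\la\sigma,\mu\ra_X=\la\mu,A^{-1}\sigma\ra$. In order to treat both models together, we consider a linear map $\cK:X\to C^\infty(\T^d)$ with the following property.

\smallskip
\noindent\textbf{(H1)} The form $\la\sigma,\cK\mu\ra$ is symmetric, and there is a smooth positive function $a$ such that
\[
\la\sigma,\cK\sigma\ra\approx\la a\sigma,K(a\sigma)\ra\ \text{ for }\sigma\in X,\qquad
\la\mu,1\ra^2\lesssim\la a\mu,K(a\mu)\ra\ \text{ for }\mu\in H^{-1}.
\]

Set $L:=A\cK$. Since $\la L\sigma,\mu\ra_X=\la\mu,\cK\sigma\ra$, the operator $L$ is self-adjoint, nonnegative and injective on $X$. Its norm is $\lesssim\sup_\xi\la\xi\ra^2e^{-h^2|\xi|^2}\lesssim_h1$. We define $\Lambda:=N(L^{-1})$ by the spectral theorem. The next statement is of a type familiar from logarithmic source conditions in inverse problems \cite{Hohage}.

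\begin{proposition}\label{prop_scale}
For $p\ge0$ and $\sigma\in X$, we have $\|\Lambda^p\sigma\|_X\approx_h\|\sigma\|_{H^{p-1}}$.
\end{proposition}
\begin{proof}
Let $\psi$ solve $A\psi=\sigma$ with $\int\psi\nu=0$, and put $\chi=\psi/a$. By elliptic regularity, $\|\chi\|_{H^{p+1}}\approx\|\sigma\|_{H^{p-1}}$. For $t\ge0$, define
\[
q_t(\mu):=\|a\mu\|_{H^{-1}}^2+t\la a\mu,K(a\mu)\ra,\qquad \mu\in H^{-1}.
\]
By (H1), uniformly in $t$,
\[
\la\sigma,(1+tL)^{-1}\sigma\ra_X=\sup_{0\ne\mu\in X}\frac{\la\sigma,\mu\ra_X^2}{\la\mu,(1+tL)\mu\ra_X}\approx\sup_{0\ne\mu\in X}\frac{\la\mu,\psi\ra^2}{q_t(\mu)} .
\]
We may drop the constraint that $\mu$ has mean zero. Indeed, for $\mu\in H^{-1}$, the element $\mu_0=\mu-\la\mu,1\ra\nu$ of $X$ satisfies $\la\mu_0,\psi\ra=\la\mu,\psi\ra$ and
\[
q_t(\mu_0)\lesssim q_t(\mu)+(1+t)\la\mu,1\ra^2\lesssim q_t(\mu),
\]
by the second part of (H1). The unconstrained supremum can be computed in the Fourier coefficients of $a\mu$. This gives
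\begin{equation}\label{resolvent}
\la\sigma,(1+tL)^{-1}\sigma\ra_X\approx\sum_\xi\frac{\la\xi\ra^2|\hat\chi(\xi)|^2}{1+t\lambda_\xi},\qquad\lambda_\xi:=\la\xi\ra^2e^{-h^2|\xi|^2}.
\end{equation}

For every $\lambda>0$, an integration by parts yields
\[
1+\int_0^\infty\frac{d\big(N(t)^{2p}\big)}{1+t\lambda}=\int_0^\infty\frac{N(s/\lambda)^{2p}}{(1+s)^2}\,ds\approx N(1/\lambda)^{2p}.
\]
Here the lower bound comes from $s\ge1$, and the upper bound from \eqref{Nsub}. We integrate \eqref{resolvent} against $d(N(t)^{2p})$ and add \eqref{resolvent} at $t=0$. By the spectral theorem,
\[
\|\Lambda^p\sigma\|_X^2\approx\sum_\xi N(1/\lambda_\xi)^{2p}\la\xi\ra^2|\hat\chi(\xi)|^2 .
\]
It remains to check that $N(1/\lambda_\xi)\approx_h\la\xi\ra$. We always have $1\le N(1/\lambda_\xi)^2\le2+h^2|\xi|^2$. If $|\xi|\ge4h^{-2}$, then $2\log\la\xi\ra\le2|\xi|\le h^2|\xi|^2/2$, and so $N(1/\lambda_\xi)^2\ge h^2|\xi|^2/2$. If $|\xi|<4h^{-2}$, then $\la\xi\ra\lesssim_h1$.
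\end{proof}

\begin{corollary}\label{cor_semigroup}
Let $\sigma\in X$ and $t\ge0$. Then
\begin{align}
\|e^{-tL}\sigma\|_{H^r}&\lesssim_hN(t)^{r-r'}\|\sigma\|_{H^{r'}} &&\text{for }-1\le r\le r',\label{S1}\\
\|(1-e^{-tL})\sigma\|_{H^r}&\lesssim_hN(t)^{r+1}\|\sigma\|_{H^{-1}} &&\text{for }r\ge-1,\label{S2}\\
\|\nabla\cK\sigma\|_{H^r}&\lesssim_hN(t)^r\|\nabla\cK\sigma\|_{L^2}+(1+t)^{-2}\|\sigma\|_{H^{-1}} &&\text{for }r\ge0.\label{S3}
\end{align}
\end{corollary}
\begin{proof}
Let $\lambda,t>0$ and $p\ge0$. By \eqref{Nsub}, $N(t)\lesssim N(t\lambda)N(1/\lambda)$ and $N(1/\lambda)\lesssim N(t)N(1/(t\lambda))$. Hence
\[
e^{-t\lambda}\lesssim N(t)^{-p}N(1/\lambda)^p,\qquad(1-e^{-t\lambda})N(1/\lambda)^p\lesssim N(t)^p .
\]
Distinguishing the cases $\lambda\ge(1+t)^{-4}$ and $\lambda<(1+t)^{-4}$, we also find
\[
\lambda N(1/\lambda)^p\lesssim\lambda N(t)^p+(1+t)^{-2}.
\]
These inequalities extend to $t=0$. The claims follow from the spectral theorem and Proposition~\ref{prop_scale}. For \eqref{S3} we use in addition that $\|\nabla\cK\sigma\|_{H^r}\approx\|L\sigma\|_{H^{r-1}}$, by ellipticity of $A$.
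\end{proof}

\section{Stability in the MMD flow}\label{sec_MMD}
Throughout this section, $m>\frac d2+4$ is an integer and
\[
\theta:=\frac{m+1}{m+2},\qquad M:=(m+2)(m+3).
\]
Since $m-\frac d2\ge\frac92$ and $m\ge5$, we have $\theta\ge\frac67$ and
\begin{equation}\label{numerology}
\theta(M+3)\le M-m,\qquad\theta\big(2m-1-\tfrac d2\big)\ge m+1,\qquad\theta\big(m-1-\tfrac d2\big)\ge3 .
\end{equation}

\subsection{Preliminaries for the MMD flow}
We write $\sigma=\rho-\nu$ and $\sigma_0=\rho_0-\nu$. With the Sinkhorn flow in mind, we allow a velocity law $v=v[\sigma]$ which is close to a linear one. Let $\cK$ satisfy (H1), put $u:=-\nabla\cK\sigma$, and assume the following.

\smallskip
\noindent\textbf{(H2)} There is $\delta_0>0$ such that, on the set of mean-zero $\sigma$ with $\|\sigma\|_{L^\infty}\le\delta_0$, the map $\sigma\mapsto v[\sigma]$ is Lipschitz from $L^2$ to every $C^j$, and
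\[
\|v-u\|_{H^r}\lesssim\|\sigma\|_{L^\infty}\|u\|_{H^r}\qquad\text{for }r=0,1,\dots,M+1 .
\]

The Lipschitz property is used only qualitatively. By Picard iteration in $C([0,T];L^2)$, it gives a unique local solution $\sigma\in C([0,T];H^m)$ of \eqref{CE}, which can be continued as long as $\|\sigma\|_{L^\infty}\le\delta_0/2$. We will use the equation in two forms:
\begin{equation}\label{twoforms}
\partial_t\sigma+\nabla\cdot(\sigma v)=-\nabla\cdot(\nu v),\qquad
\partial_t\sigma+L\sigma=-\nabla\cdot\big(\sigma v+\nu(v-u)\big).
\end{equation}
We set
\[
W(t):=\|\sigma\|_X^2,\qquad E(t):=\la\sigma,\cK\sigma\ra,\qquad z(t):=\|u\|_{L^2}.
\]

\begin{proposition}\label{prop_abstract}
Assume {\rm(H1)} and {\rm(H2)}. There is $\epsilon_0\gtrsim_h1$ such that, if $\sigma_0$ has mean zero and $\epsilon:=\|\sigma_0\|_{H^m}\le\epsilon_0$, then the solution is global, $\int_0^\infty\|v\|_{C^1}dt\lesssim_h\epsilon$, and
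\[
\|\sigma(t)\|_{H^m}+N(t)^{m+1}\Big(\|\sigma(t)\|_{H^{-1}}+\sqrt{(1+t)E(t)}+\int_{t/2}^tz\,ds\Big)\lesssim_h\epsilon\quad\text{for all }t\ge0 .
\]
\end{proposition}

For the MMD flow we take $\cK=K$, $a=1$ and $v=u$. The constants in the inequalities of (H1) and (H2) are then independent of $h$, and $E=\MMD(\rho,\nu)^2$. Thus Theorem~\ref{thm_local} follows from Proposition~\ref{prop_abstract} by interpolation between $H^{-1}$ and $H^m$.

\subsection{Energy estimates}
We need only the following standard bounds for the continuity equation. They are understood in the time-integrated sense.

\begin{lemma}\label{lem_transport}
Let $\partial_tw+\nabla\cdot(wv)=F$, where $v$ is smooth in $x$. For every integer $j\ge0$,
\begin{align}
\frac d{dt}\|w\|_{L^\infty}&\le\|\nabla\cdot v\|_{L^\infty}\|w\|_{L^\infty}+\|F\|_{L^\infty},\label{T0}\\
\frac d{dt}\|w\|_{H^j}&\lesssim\|v\|_{C^1}\|w\|_{H^j}+\|v\|_{H^{j+1}}\|w\|_{L^\infty}+\|F\|_{H^j}.\label{T1}
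\end{align}
Suppose in addition that $w$ and $F$ have mean zero. Let $\omega(t,x)$ be smooth and positive, and put $\psi=A_\omega^{-1}w$ and $Y=\int\omega|\nabla\psi|^2$. Then
\begin{equation}\label{T2}
Y'\le2\la F,\psi\ra+C\big(\|v\|_{C^1}+\|\partial_t\omega\|_{L^\infty}\big)Y,
\end{equation}
where $C$ depends only on $d$, $\inf\omega$ and $\sup_t\|\omega\|_{C^1}$.
\end{lemma}
\begin{proof}
The bound \eqref{T0} follows along characteristics. For \eqref{T1}, we apply $\partial^\alpha$ with $|\alpha|\le j$ and pair with $\partial^\alpha w$. We integrate the term $v\cdot\nabla\partial^\alpha w$ by parts, and bound the rest by the calculus inequality \cite[Chapter 3]{MB}
\[
\|\partial^\beta(vw)-v\partial^\beta w\|_{L^2}\lesssim\|v\|_{C^1}\|w\|_{H^j}+\|v\|_{H^{j+1}}\|w\|_{L^\infty},\qquad|\beta|\le j+1 .
\]
For \eqref{T2}, we have $Y'=2\la\partial_tw,\psi\ra-\int\partial_t\omega|\nabla\psi|^2$, while
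\[
\int wv\cdot\nabla\psi=\int\omega\nabla\psi\cdot\nabla(v\cdot\nabla\psi)=\int\omega\nabla\psi\cdot(\nabla v)\nabla\psi-\frac12\int\nabla\cdot(\omega v)|\nabla\psi|^2 .\qedhere
\]
\end{proof}

\subsection{Analysis of the energy structure}
The next proposition is the coercivity of the second derivative of the energy in our setting.

\begin{proposition}\label{prop_structure}
After decreasing $\delta_0$ if necessary, there are $c,C>0$ such that, as long as $\|\sigma\|_{L^\infty}\le\delta_0$,
\[
W'\le-2E+C\|v\|_{C^1}W+Cz\sqrt W,\qquad E'\le-cz^2 .
\]
\end{proposition}
\begin{proof}
We apply \eqref{T2} with $\omega=\nu$, $w=\sigma$ and $F=-\nabla\cdot(\nu v)$. By (H2),
\[
\la F,\psi\ra=\int\nu u\cdot\nabla\psi+\int\nu(v-u)\cdot\nabla\psi\le-E+Cz\sqrt W .
\]
Next, the symmetry of $\cK$ gives
\[
E'=2\la\partial_t\sigma,\cK\sigma\ra=-2\int\rho\,v\cdot u\le-2(\min\nu-C\delta_0)z^2 .\qedhere
\]
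\end{proof}

Let $\epsilon=\|\sigma_0\|_{H^m}>0$. Fix $\delta_1\in(0,1]$ such that $\|\sigma\|_{H^m}\le\delta_1$ implies $\|\sigma\|_{L^\infty}\le\delta_0/2$. We assume from now on that, for some $T>0$ and some $\delta$ with $\epsilon\le\delta\le\min(\delta_1,\sqrt\epsilon)$,
\begin{equation}\label{boot}
\|\sigma(t)\|_{H^m}+N(t)^{m+1}\|\sigma(t)\|_{H^{-1}}\le\delta\ \text{ on }[0,T],\qquad\int_0^T\|v\|_{C^1}dt\le1 .
\end{equation}
By interpolation and the Gagliardo--Nirenberg inequality, this implies
\begin{equation}\label{siginf}
\|\sigma(t)\|_{L^\infty}\lesssim\delta N(t)^{\frac d2-m}.
\end{equation}

\begin{corollary}\label{cor_velocity}
Under \eqref{boot}, the following bounds hold for $s\in[0,T]$:
\begin{gather}
\sqrt{(1+s)E(s)}+\int_{s/2}^sz\,dt\lesssim_h\delta N(s)^{-m-1},\qquad\int_0^T\|v\|_{C^1}dt\lesssim_h\delta,\label{V0}\\
\int_s^T\|v\|_{L^\infty}dt\lesssim_h\delta N(s)^{\frac d2-m+1},\qquad
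\int_s^T\|\sigma v+\nu(v-u)\|_{L^2}dt\lesssim_h\delta^2N(s)^{\frac d2-2m+1},\label{V1}\\
\int_0^s\|v\|_{H^r}dt\lesssim_h\min\big\{\delta N(s)^{r-m+1},\ \epsilon N(s)^{r+2}\big\}\quad\text{for }r=m,\dots,M+1.\label{V2}
\end{gather}
\end{corollary}
\begin{proof}
Since $L$ is bounded, $\sqrt E+z\lesssim_h\|\sigma\|_{H^{-1}}$, which takes care of times less than $1$. By Proposition~\ref{prop_structure} and \eqref{boot}, Lemma~\ref{lem_chain} applies with $q=m+1$ and $C_0\lesssim1$. This gives the first bound in \eqref{V0}.

Set $Z(t):=z(t)+(1+t)^{-2}\|\sigma(t)\|_{H^{-1}}$. By what we have just shown, $Z$ satisfies the hypotheses of Lemma~\ref{lem_sum} with $q=m+1$ and an amplitude $\lesssim_h\delta$. By (H2), \eqref{S3} and the Gagliardo--Nirenberg inequality,
\[
\|v\|_{H^r}\lesssim_hN^rZ\quad(r=0,\dots,M+1),\qquad\|v\|_{L^\infty}\lesssim_hN^{\frac d2}Z,\qquad\|v\|_{C^1}\lesssim_hN^{\frac d2+1}Z .
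\]
Moreover, $\|\sigma v+\nu(v-u)\|_{L^2}\lesssim\delta N^{\frac d2-m}Z$ by (H2) and \eqref{siginf}. Since $\frac d2+1<m-1$, Lemma~\ref{lem_sum} gives the rest of \eqref{V0}, both bounds in \eqref{V1}, and the first bound in \eqref{V2}.

Finally, $e^{-tL}$ is a contraction on $X$. Duhamel's formula for the second equation in \eqref{twoforms}, together with \eqref{V1}, gives $\sqrt{W}\lesssim_h\epsilon+\delta^2\le2\epsilon$ on $[0,T]$. We can therefore apply Lemmas~\ref{lem_chain} and \ref{lem_sum} again, now with $q=0$ and an amplitude $\lesssim_h\epsilon$. This yields the second bound in \eqref{V2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_local}}
As explained above, it suffices to prove Proposition~\ref{prop_abstract}. We claim that \eqref{boot} implies
\begin{equation}\label{improve}
\|\sigma(t)\|_{H^m}+N(t)^{m+1}\|\sigma(t)\|_{H^{-1}}\le C_1\epsilon\quad\text{on }[0,T],
\end{equation}
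where $2\le C_1\lesssim_h1$ does not depend on $\epsilon$, $\delta$ or $T$.

Assume the claim, and take $\delta=2C_1\epsilon$. Choose $\epsilon_0\gtrsim_h1$ so small that, for $\epsilon\le\epsilon_0$, we have $\delta\le\min(\delta_1,\sqrt\epsilon)$ and \eqref{V0} gives $\int_0^T\|v\|_{C^1}\le\frac12$. Then \eqref{boot} holds for small $T$, and whenever it holds, both of its bounds improve by a factor $2$. By continuity, the solution is global and \eqref{boot} holds for every $T$. The proposition then follows from \eqref{boot} and \eqref{V0}.

To prove \eqref{improve}, fix $t\in[0,T]$ and put $R=N(t)$. Define $t_1\in[0,t]$ by $N(t_1)=R^\theta$. By \eqref{Nsub},
\begin{equation}\label{gap}
N(t-t_1)^2\ge\max\{1,R^2-R^{2\theta}\}\gtrsim R^2 .
\end{equation}

\textbf{Splitting of the solution.}
Let $\Pi$ be the Fourier projection onto $\{|\xi|\le R\}$. We write $\sigma=\sigma^\sharp+\sigma^\flat$, where
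\begin{align*}
\partial_s\sigma^\sharp+\nabla\cdot(\sigma^\sharp v)&=0, & \sigma^\sharp(0)&=(1-\Pi)\sigma_0,\\
\partial_s\sigma^\flat+\nabla\cdot(\sigma^\flat v)&=-\nabla\cdot(\nu v), & \sigma^\flat(0)&=\Pi\sigma_0 .
\end{align*}
Both parts have mean zero, and $\sigma^\flat$ is smooth in $x$. By \eqref{boot}, the Gr\"onwall factors arising from Lemma~\ref{lem_transport} are $\lesssim1$. Hence \eqref{T2} and \eqref{T0} give, on $[0,t]$,
\[
\|\sigma^\sharp\|_{H^{-1}}\lesssim\epsilon R^{-m-1},\qquad\|\sigma^\sharp\|_{L^\infty}\lesssim\epsilon R^{\frac d2-m}.
\]
By \eqref{T1} and \eqref{V2}, we have $\|\sigma^\sharp\|_{H^m}\lesssim_h\epsilon+\epsilon R^{\frac d2-m}\delta R^2\lesssim\epsilon$. Interpolating, we obtain
\begin{equation}\label{sharp}
\|\sigma^\sharp(s)\|_{H^r}\lesssim_h\epsilon R^{r-m}\qquad\text{for }-1\le r\le m,\ s\in[0,t].
\end{equation}
From \eqref{siginf} and the bound on $\|\sigma^\sharp\|_{L^\infty}$, we also get
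\begin{equation}\label{flatinf}
\|\sigma^\flat(s)\|_{L^\infty}\lesssim\delta N(s)^{\frac d2-m}\le1\qquad\text{for }s\in[0,t].
\end{equation}
Therefore \eqref{T1} yields $\|\sigma^\flat(s)\|_{H^j}\lesssim\epsilon R^{j-m}+\int_0^s\|v\|_{H^{j+1}}$ for $j\ge m$. We use the first bound of \eqref{V2} when $j=m+1$, and the second when $j=M$. In view of \eqref{numerology}, this gives
\begin{equation}\label{flat}
\sup_{s\le t}\|\sigma^\flat(s)\|_{H^{m+1}}\lesssim_h\delta R^3,\qquad
\|\sigma^\flat(t_1)\|_{H^M}\lesssim_h\epsilon R^{M-m}+\epsilon R^{\theta(M+3)}\lesssim\epsilon R^{M-m}.
\end{equation}

We now apply Duhamel's formula from time $t_1$:
\[
\sigma(t)=e^{-(t-t_1)L}\sigma(t_1)-\int_{t_1}^te^{-(t-s)L}\nabla\cdot\big(\sigma v+\nu(v-u)\big)ds=:I_1-I_2 .
\]

\textbf{Estimate for $I_1$.}
For $r\in\{-1,m\}$, the bounds \eqref{S1}, \eqref{gap}, \eqref{sharp} and \eqref{flat} give
\[
\|I_1\|_{H^r}\lesssim_h\|\sigma^\sharp(t_1)\|_{H^r}+R^{r-M}\|\sigma^\flat(t_1)\|_{H^M}\lesssim_h\epsilon R^{r-m}.
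\]

\textbf{Estimate for $I_2$ in $H^{-1}$.}
By \eqref{V1} and \eqref{numerology},
\[
\|I_2\|_{H^{-1}}\lesssim_h\delta^2R^{\theta(\frac d2-2m+1)}\le\epsilon R^{-m-1}.
\]

\textbf{Estimate for $I_2$ in $H^m$.}
We write $I_2=I_{21}+I_{22}$, where $I_{21}$ contains $\sigma^\flat v+\nu(v-u)$ and $I_{22}$ contains $\sigma^\sharp v$. We may assume that $\delta_0$ is so small that (H2) gives $\|u\|_{H^{m+1}}\le2\|v\|_{H^{m+1}}$. Then the tame product estimate, \eqref{siginf}, \eqref{flatinf} and \eqref{flat} show that, on $[t_1,t]$,
\[
\|\sigma^\flat v+\nu(v-u)\|_{H^{m+1}}\lesssim_h\delta R^3\|v\|_{L^\infty}+\delta R^{\theta(\frac d2-m)}\|v\|_{H^{m+1}} .
\]
Using \eqref{S1}, \eqref{V1}, \eqref{V2} and \eqref{numerology}, we conclude that
\[
\|I_{21}\|_{H^m}\lesssim_h\delta^2R^{3+\theta(\frac d2-m+1)}+\delta^2R^{2+\theta(\frac d2-m)}\lesssim\epsilon .
\]
For $I_{22}$, we use the equation of $\sigma^\sharp$ to write
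\[
I_{22}=\sigma^\sharp(t_1)-\sigma^\sharp(t)-\int_{t_1}^t\big(1-e^{-(t-s)L}\big)\nabla\cdot(\sigma^\sharp v)\,ds .
\]
By \eqref{S2}, \eqref{sharp}, \eqref{V1} and \eqref{numerology},
\[
\|I_{22}\|_{H^m}\lesssim_h\epsilon+R^{m+1}\int_{t_1}^t\|\sigma^\sharp\|_{L^2}\|v\|_{L^\infty}ds\lesssim_h\epsilon+\epsilon\delta R^{1+\theta(\frac d2-m+1)}\lesssim\epsilon .
\]
These estimates prove \eqref{improve}, and with it Proposition~\ref{prop_abstract} and Theorem~\ref{thm_local}. \qed

\section{Large data and particles in the MMD flow}\label{sec_large}
In this section, constants may also depend on $\rho_0$.

\subsection{Preliminaries for small bandwidth}
Formally, the MMD flow with $h=0$ is the porous medium equation with drift
\begin{equation}\label{PME}
\partial_t\bar\rho=\nabla\cdot\big(\bar\rho\,\nabla(\bar\rho-\nu)\big),\qquad\bar\rho(0)=\rho_0 .
\end{equation}
Limits of this kind are well known from particle methods for diffusion \cite{LMG,CCP}. To enter the neighborhood given by Theorem~\ref{thm_local}, we need an approximation to high order in $h$, in a strong norm and for long times. We obtain it by Strang's device \cite{Strang} of combining high-order consistency with stability in a weak norm.

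We say that a smooth function on $[0,\infty)\times\T^d$ \emph{decays exponentially} if, for each $j$, its $H^j$ norm is $O(e^{-c_jt})$ for some $c_j>0$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem_PME}
If $\rho_0$ is a smooth positive probability density, then \eqref{PME} has a global smooth solution. Moreover, $\inf_{t,x}\bar\rho>0$ and $\bar\rho-\nu$ decays exponentially.
\end{lemma}

\begin{lemma}\label{lem_approx}
Let $\rho_0$ be as in Lemma~\ref{lem_PME}, and let $J\ge1$ be an integer. There are $c,C>0$ such that, for all small $h$, there is a smooth probability density $\rho^a\ge c$ with $\rho^a(0)=\rho_0$ and
\[
\partial_t\rho^a+\nabla\cdot(\rho^av^a)=\mathcal R,\qquad v^a:=-\nabla K(\rho^a-\nu),
\]
where
\[
\|\rho^a-\nu\|_{H^{m+2}}+\|\partial_t\rho^a\|_{L^\infty}\le Ce^{-ct},\qquad\|\mathcal R\|_{H^m}\le Ch^{2J}e^{-ct}.
\]
\end{lemma}
\begin{proof}
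We set $\rho^a=\nu+\sum_{i<J}h^{2i}\zeta_i$ with $\zeta_0=\bar\rho-\nu$, expand $K=\sum_jh^{2j}\Delta^j/j!$, and cancel the coefficients of $h^{2i}$ for $i<J$. For $i\ge1$, this leads to
\[
\partial_t\zeta_i=\nabla\cdot(\bar\rho\nabla\zeta_i+\zeta_i\nabla\zeta_0+G_i),\qquad\zeta_i(0)=0,
\]
where
\[
G_i=\sum_{\substack{j+l=i\\ l<i}}\frac{\nu}{j!}\nabla\Delta^j\zeta_l+\sum_{\substack{j+l+l'=i\\ l,l'<i}}\frac{\zeta_{l'}}{j!}\nabla\Delta^j\zeta_l .
\]
This is a linear, uniformly parabolic equation whose coefficients are bounded together with all their derivatives. Its solution has mean zero. Suppose that $\zeta_0,\dots,\zeta_{i-1}$ decay exponentially, so that $G_i$ does too. The Poincar\'e inequality gives
\[
\frac d{dt}\|\zeta_i\|_{L^2}^2\le\big(-c+\|\Delta\zeta_0\|_{L^\infty}\big)\|\zeta_i\|_{L^2}^2+C\|G_i\|_{L^2}^2 .
\]
Hence $\|\zeta_i\|_{L^2}$ decays at an exponential rate. By parabolic regularity on unit time intervals, $\zeta_i$ decays exponentially, and by the equation so does $\partial_t\zeta_i$.

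For small $h$, we have $\rho^a\ge\frac12\inf\bar\rho$. The bound on $\mathcal R$ follows from the Taylor estimate $\|(K-\sum_{j<J}h^{2j}\Delta^j/j!)w\|_{H^r}\le h^{2J}\|w\|_{H^{r+2J}}$, since every remaining term carries a factor $h^{2J}$ and at least one $\zeta_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_global}}
Let $\kappa$ be such that the constant of Theorem~\ref{thm_local} satisfies $C_h\lesssim h^{-\kappa}$ for $h\le1$. Choose $J$ with
\[
\gamma:=2J-m-4\ge\kappa+m+2,
\]
and let $\rho^a$ be given by Lemma~\ref{lem_approx}. The difference $w=\rho-\rho^a$ has mean zero, and $v-v^a=-\nabla Kw$. Hence
\begin{equation}\label{weq}
\partial_tw+\nabla\cdot(wv)=-A_{\rho^a}Kw-\mathcal R,\qquad w(0)=0 .
\end{equation}
Let $T\le h^{-1}$ be maximal such that $\int_0^T\|v-v^a\|_{H^{m+1}}dt\le1$. Then $\int_0^T\|v\|_{H^{m+1}}dt\lesssim1$.

We apply \eqref{T2} to \eqref{weq} with $\omega=\rho^a$. The main term has a good sign, because $\la A_{\rho^a}Kw,\psi\ra=\la w,Kw\ra\ge0$. Thus
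\[
Y'\lesssim\big(\|v\|_{C^1}+e^{-ct}\big)Y+h^{2J}e^{-ct}\sqrt Y,
\]
and so $\|w\|_{H^{-1}}\lesssim h^{2J}$ on $[0,T]$. Since $\|\nabla Kw\|_{H^{m+1}}\lesssim h^{-m-3}\|w\|_{H^{-1}}$, we obtain
\[
\int_0^T\|v-v^a\|_{H^{m+1}}dt\lesssim h^{\gamma}.
\]
For small $h$, this forces $T=h^{-1}$. Next, we apply \eqref{T1} to \eqref{weq} with $j=m$. Using $\|w\|_{L^\infty}\lesssim\|w\|_{H^m}$ and $\|A_{\rho^a}Kw\|_{H^m}\lesssim\|v-v^a\|_{H^{m+1}}$, we get $\|w\|_{H^m}\lesssim h^\gamma$ on $[0,T]$. Consequently,
\begin{equation}\label{early}
\|\rho(t)-\nu\|_{H^m}\lesssim e^{-ct}+h^\gamma\quad\text{for }t\le T=h^{-1},\qquad\int_0^T\|v\|_{C^1}dt\lesssim1 .
\end{equation}

We have $(1+T)^{1/2}N(T)^{m+1}\lesssim h^{-m-2}$ and $\MMD(\rho,\nu)\le\|\rho-\nu\|_{L^2}$. Hence \eqref{early} gives the claimed estimates on $[0,T]$. It also gives $\|\rho(T)-\nu\|_{H^m}\lesssim h^\gamma$, so for small $h$ we can apply Theorem~\ref{thm_local} from time $T$, with $C_h\epsilon\lesssim h^{m+2}$. For $t\ge T$,
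\[
1+t\le(1+T)(1+t-T),\qquad N(t)\lesssim N(T)N(t-T).
\]
The shift of the time origin therefore costs at most a factor $Ch^{-m-2}$, and \eqref{rate1}--\eqref{rate3} follow with a constant independent of $h$. \qed

\subsection{Proof of Corollary~\ref{cor_particles}}
Here constants may depend on $h$. We couple \eqref{particles} with independent mean-field particles and keep the sign of the interaction term. This sign was exploited for neural networks in \cite{GWB}.

Let $\bar x_i$ solve $\dot{\bar x}_i=v(t,\bar x_i)$ with $\bar x_i(0)=x_i(0)$, and let $\bar\mu^n_t$ be the empirical measure of these points. We lift all trajectories to $\mathbb{R}^d$. Write $\la\mu,\mu'\ra_K=\la\mu,K\mu'\ra$, denote the associated norm by $\|\cdot\|_K$, and set
\[
D:=\frac1n\sum_i|x_i-\bar x_i|^2,\qquad y:=\|\mu^n_t-\rho\|_K,\qquad\bar y:=\|\bar\mu^n_t-\rho\|_K .
\]
The points $\bar x_i(t)$ are independent with law $\rho(t)$, so $\mathbb{E}\,\bar y(t)^2\le k(0)/n$.

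The function $\phi=K(\mu^n_t-\rho)$ satisfies $\|\phi\|_{C^2}\le Cy$, by the Cauchy--Schwarz inequality in Fourier variables. Moreover, $\dot x_i=v(x_i)-\nabla\phi(x_i)$. By Taylor's formula,
\[
\frac1n\sum_i(x_i-\bar x_i)\cdot\nabla\phi(x_i)\ge\la\mu^n_t-\bar\mu^n_t,\mu^n_t-\rho\ra_K-CDy\ge y^2-y\bar y-CDy .
\]
It follows that
\begin{equation}\label{Dineq}
D'+y^2\le2\|\nabla v\|_{L^\infty}D+2\bar y^2+CD^2,\qquad D(0)=0 .
\end{equation}

Let $T=c_0\sqrt{\eta n}$, where $c_0$ is a small constant. We may assume that $T\ge1$, since the MMD is bounded. By Markov's inequality, with probability at least $1-\eta$,
\[
\int_0^T\bar y^2dt\le\frac{k(0)T}{\eta n}=\frac{k(0)c_0^2}{T}.
\]
On this event, and as long as $D\le1/T$, Gr\"onwall's inequality and \eqref{rate3} give $D\le Cc_0^2/T$. For small $c_0$, we conclude that $D\le1/T$ on all of $[0,T]$. Integrating \eqref{Dineq} then gives $\int_0^Ty^2dt\le C$.

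By \eqref{rate2}, $\MMD(\rho(t),\nu)^2$ is integrable on $[0,\infty)$. Hence $\int_0^T\MMD(\mu^n_t,\nu)^2dt\le C$. Since \eqref{particles} is a gradient flow, the integrand is nonincreasing on $[0,\infty)$. It is therefore at most $C/\min(t,T)$ for every $t>0$. As it is also bounded, the corollary follows. \qed

\section{Stability in the Sinkhorn flow}\label{sec_sink}
In this section, $h$ is fixed and all constants may depend on it.

\subsection{Preliminaries for the Sinkhorn flow}
The kernel $k$ is smooth and positive, and all its Fourier coefficients are positive. We use the following facts, which hold for such kernels; see \cite{Feydy}.
\begin{itemize}
\item The system \eqref{Schr} has a continuous solution. The function $\tilde f$ is unique, and $(f,g)$ is unique up to the change $(f+c,g-c)$ with $c\in\mathbb{R}$.
\item The functional $\cS(\cdot,\nu)$ is nonnegative and convex, vanishes at $\nu$, and has first variation $f-\tilde f$.
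\end{itemize}

Let $a$ be the function $e^{\tilde f}$ corresponding to $\rho=\nu$. Then $aK(a\nu)=1$, so $a$ is smooth and positive. Define
\[
G\mu:=aK(a\mu),\qquad P\phi:=G(\phi\nu).
\]
The operator $P$ is self-adjoint and nonnegative on $L^2(\nu)$. It has a smooth positive kernel, and $P1=G\nu=1$. Its norm on functions of zero $\nu$-mean is therefore strictly less than $1$. Thus $1+P$ is invertible, and $1-P^2$ is invertible on functions of zero $\nu$-mean. Since $P$ is smoothing, both inverses are also bounded in $L^\infty$ and in $H^r$ for $r\ge0$.

For $\sigma\in X$, we have $\int\nu\,G\sigma=\la\sigma,1\ra=0$. We can therefore define
\[
\cK\sigma:=(1-P^2)^{-1}G\sigma .
\]
This is the Hessian of the Sinkhorn divergence, which was identified in \cite{LLMST}.

\subsection{Analysis of the velocity law}

\begin{proposition}\label{prop_sink}
The operator $\cK$ satisfies {\rm(H1)}, and the Sinkhorn velocity satisfies {\rm(H2)}.
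\end{proposition}
\begin{proof}
For $\sigma,\mu\in X\cap L^2$, we have
\[
\la\mu,\cK\sigma\ra=\big\la\mu/\nu,\,(1-P^2)^{-1}P(\sigma/\nu)\big\ra_{L^2(\nu)} .
\]
This form is symmetric. By the spectral theorem, $\la\sigma,\cK\sigma\ra\approx\la\sigma,G\sigma\ra=\la a\sigma,K(a\sigma)\ra$. Both properties extend to $X$ by density. For $\mu\in H^{-1}$, the Cauchy--Schwarz inequality gives
\[
\la\mu,1\ra^2=\la\mu,G\nu\ra^2\le\la\mu,G\mu\ra\la\nu,G\nu\ra=\la\mu,G\mu\ra .
\]
This proves (H1).

For (H2), set $y=(y_1,y_2,y_3):=(f-\log a,\,g-\log a,\,\tilde f-\log a)$, normalized by $\int y_1\nu=0$. By \eqref{Schr}, the gradients of $f,g,\tilde f$ are bounded by $\|\nabla\log k\|_{L^\infty}$. Together with the normalization and \eqref{Schr}, this bounds $y$ in $C^1$ uniformly in $\rho$. By compactness and uniqueness, $\|y\|_{L^\infty}\to0$ as $\|\sigma\|_{L^\infty}\to0$.

With $e_2(x):=e^x-1-x$, the system \eqref{Schr} reads
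\begin{equation}\label{linsys}
y_1+Py_2=Q_1,\qquad y_2+Py_1=-G\sigma+Q_2,\qquad y_3+Py_3=-G\sigma+Q_3,
\end{equation}
where
\begin{align*}
Q_1&=e_2(-y_1)-Pe_2(y_2),\\
Q_2&=e_2(-y_2)-Pe_2(y_1)-G\big((e^{y_1}-1)\sigma\big),\\
Q_3&=e_2(-y_3)-Pe_2(y_3)-G\big((e^{y_3}-1)\sigma\big).
\end{align*}
Solving \eqref{linsys}, we find
\begin{equation}\label{solved}
y_1=(1-P^2)^{-1}(PG\sigma+Q_1-PQ_2),\qquad y_3=(1+P)^{-1}(Q_3-G\sigma).
\end{equation}
Let $B$ be $L^\infty$ or one of the spaces $H^r$, $r=1,\dots,M+2$. The tame estimates for products and compositions give
\[
\|Q\|_B\lesssim\big(\|y\|_{L^\infty}+\|\sigma\|_{L^\infty}\big)\|y\|_B ,
\]
while \eqref{linsys} and \eqref{solved} give $\|y\|_B\lesssim\|G\sigma\|_B+\|Q\|_B$. If $\delta_0$ is small, we deduce that $\|y\|_B\lesssim\|G\sigma\|_B$. In particular, $\|y\|_{L^\infty}\lesssim\|\sigma\|_{L^\infty}$, and so $\|Q\|_B\lesssim\|\sigma\|_{L^\infty}\|G\sigma\|_B$.

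On functions of zero $\nu$-mean, we have $(1-P^2)^{-1}P+(1+P)^{-1}=(1-P^2)^{-1}$. Since $f-\tilde f=y_1-y_3$, it follows from \eqref{solved} that, for $r=0,\dots,M+1$,
\begin{equation}\label{remainder}
\|f-\tilde f-\cK\sigma\|_{H^{r+1}}\lesssim\|\sigma\|_{L^\infty}\|G\sigma\|_{H^{r+1}}\lesssim\|\sigma\|_{L^\infty}\|\nabla\cK\sigma\|_{H^r}.
\end{equation}
In the last step we used $G\sigma=(1-P^2)\cK\sigma$ and the Poincar\'e inequality. This is the inequality in (H2).

Finally, let $\sigma,\sigma'$ be two perturbations bounded by $\delta_0$. Subtracting the systems \eqref{linsys} gives
\[
\|y-y'\|_{L^\infty}\lesssim\|\sigma-\sigma'\|_{L^2}+\delta_0\|y-y'\|_{L^\infty},
\]
and the last term can be absorbed. Since $k$ is smooth and positive, \eqref{Schr} upgrades the resulting Lipschitz bound to every $C^j$ norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_sinkhorn}}
By Proposition~\ref{prop_sink}, we may apply Proposition~\ref{prop_abstract}. This gives the global solution together with \eqref{rate1} and \eqref{rate3}.

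It remains to estimate $\cS$. By convexity and \eqref{remainder} with $r=0$,
\[
\cS(\rho,\nu)\le\la\sigma,f-\tilde f\ra\le E+Cz\|\sigma\|_{H^{-1}} .
\]
Moreover, $\frac d{dt}\cS(\rho(t),\nu)=-\int\rho|v|^2\le0$. Averaging over $[t/2,t]$ and using Proposition~\ref{prop_abstract}, we arrive at
\[
\frac t2\,\cS(\rho(t),\nu)\le\int_{t/2}^t\big(E+Cz\|\sigma\|_{H^{-1}}\big)ds\lesssim\epsilon^2N(t)^{-2m-2},
\]
which completes the proof. \qed

\appendix
\section{Proof of Lemma~\ref{lem_PME}}\label{app}
Put $\bar\sigma=\bar\rho-\nu$ and $\nu_*=\min\nu$. As long as the solution is smooth and positive, the maximum principle for $\partial_t\bar\sigma=\nabla\cdot(\bar\rho\nabla\bar\sigma)$ shows that $\|\bar\sigma(t)\|_{L^\infty}$ is nonincreasing. At a spatial minimum of $\bar\rho$, we have $\partial_t\bar\rho\ge-\bar\rho\Delta\nu$. Hence $\bar\rho\ge e^{-t\|\Delta\nu\|_{L^\infty}}\min\rho_0$. The equation is thus uniformly parabolic on bounded time intervals, and the classical theory \cite[Chapter V]{LSU} gives a global smooth solution.

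We use the continuity theorem for porous medium equations \cite{DB,KZ} in the following form. A bounded nonnegative solution of $\partial_t\varrho=\frac12\Delta\varrho^2+\nabla\cdot(\varrho b)$ in a unit space-time cylinder, with $b$ bounded, has an interior modulus of continuity that depends only on $d$, $\|\varrho\|_{L^\infty}$ and $\|b\|_{L^\infty}$. Taking $b=-\nabla\nu$, we see that the family $\{\bar\sigma(t)\}_{t\ge1}$ is equicontinuous.

Let $w=\max(\bar\sigma,-\nu_*/2)$. Since $\bar\rho\ge\nu_*/2$ on $\{\bar\sigma\ge-\nu_*/2\}$,
\begin{equation}\label{L2PME}
\frac d{dt}\|\bar\sigma\|_{L^2}^2=-2\int\bar\rho|\nabla\bar\sigma|^2\le-\nu_*\|\nabla w\|_{L^2}^2 .
\end{equation}
Hence there are times $t_j\to\infty$ such that $\|\nabla w(t_j)\|_{L^2}\to0$ and $\bar\sigma(t_j)$ converges uniformly to a continuous function $\sigma_\infty$. The function $\max(\sigma_\infty,-\nu_*/2)$ is constant. This constant is nonnegative, because $\sigma_\infty$ has mean zero. Therefore $\sigma_\infty$ is itself constant, and so it vanishes.

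By monotonicity, $\|\bar\sigma(t)\|_{L^\infty}\to0$, and hence $\inf_{t,x}\bar\rho>0$. The equation is now uniformly parabolic on $[0,\infty)$, so all derivatives of $\bar\rho$ are bounded uniformly in time \cite{LSU}. The identity in \eqref{L2PME} and the Poincar\'e inequality give exponential decay of $\|\bar\sigma\|_{L^2}$. Interpolation extends this to every $H^j$ norm. \qed

\begin{thebibliography}{99}

\bibitem{AKSG} M.~Arbel, A.~Korba, A.~Salim, and A.~Gretton. Maximum mean discrepancy gradient flow. \emph{Adv. Neural Inf. Process. Syst.}, 32, 2019.

\bibitem{BMN} S.~A.~Banihashemi, S.~Mohammadkhani, and H.~Q.~Nguyen. Sharp stability and instability of stratified steady states for the incompressible porous media equation. arXiv:2609.37397, 2026.

\bibitem{BJPW} R.~Bianchini, M.~J.~Jo, J.~Park, and S.~Wang. Sharp asymptotic stability of the incompressible porous media equation. Preprint, 2025.

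\bibitem{BV} S.~Boufad\`ene and F.-X.~Vialard. On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy. \emph{SIAM J. Math. Anal.}, 2025.

\bibitem{CCL} G.~Carlier, L.~Chizat, and M.~Laborde. Displacement smoothness of entropic optimal transport. \emph{ESAIM Control Optim. Calc. Var.}, 30, 2024.

\bibitem{CCP} J.~A.~Carrillo, K.~Craig, and F.~S.~Patacchini. A blob method for diffusion. \emph{Calc. Var. Partial Differential Equations}, 58, 2019.

\bibitem{DrMMD} Z.~Chen, A.~Mustafi, P.~Glaser, A.~Korba, A.~Gretton, and B.~K.~Sriperumbudur. (De)-regularized maximum mean discrepancy gradient flow. \emph{J. Mach. Learn. Res.}, 2025.

\bibitem{CCCF} L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real. Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies. arXiv:2603.01977, 2026.

\bibitem{CCCF2} L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real. Quantitative local convergence of mean-field Stein variational gradient flow. arXiv:2605.09456, 2026.

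\bibitem{DB} E.~DiBenedetto. Continuity of weak solutions to a general porous medium equation. \emph{Indiana Univ. Math. J.}, 32, 1983.

\bibitem{Feydy} J.~Feydy, T.~S\'ejourn\'e, F.-X.~Vialard, S.~Amari, A.~Trouv\'e, and G.~Peyr\'e. Interpolating between optimal transport and MMD using Sinkhorn divergences. In \emph{Proceedings of AISTATS}, 2019.

\bibitem{GWB} M.~Glasgow, D.~Wu, and J.~Bruna. Propagation of chaos in one-hidden-layer neural networks beyond logarithmic time. Preprint, 2025.

\bibitem{HL} M.~Hardion and H.~Lavenant. The Wasserstein gradient flow of the Sinkhorn divergence between Gaussian distributions. Preprint, 2026.

\bibitem{Hohage} T.~Hohage. Regularization of exponentially ill-posed problems. \emph{Numer. Funct. Anal. Optim.}, 21, 2000.

\bibitem{KZ} I.~Kim and Y.~P.~Zhang. Regularity properties of degenerate diffusion equations with drifts. \emph{SIAM J. Math. Anal.}, 50, 2018.

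\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva. \emph{Linear and quasi-linear equations of parabolic type}. American Mathematical Society, 1968.

\bibitem{LLMST} H.~Lavenant, J.~Luckhardt, G.~Mordant, B.~Schmitzer, and L.~Tamanini. The Riemannian geometry of Sinkhorn divergences. Preprint, 2024.

\bibitem{LR} Z.~Lin and P.~Rigollet. Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies. arXiv:2609.27008, 2026.

\bibitem{LMG} P.-L.~Lions and S.~Mas-Gallic. Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332, 2001.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi. \emph{Vorticity and incompressible flow}. Cambridge University Press, 2002.

\bibitem{OW} F.~Otto and M.~G.~Westdickenberg. Relaxation to equilibrium in the one-dimensional Cahn--Hilliard equation. \emph{SIAM J. Math. Anal.}, 46, 2014.

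\bibitem{Park} J.~Park. Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure. arXiv:2403.14187, 2024.

\bibitem{RSW} M.~Rosenzweig, D.~Slep\v{c}ev, and L.~Wang. Wasserstein gradient flows of maximum mean discrepancy with energy kernels. arXiv:2608.01182, 2026.

\bibitem{Strang} G.~Strang. Accurate partial difference methods. II. Non-linear problems. \emph{Numer. Math.}, 6, 1964.

\bibitem{SrMMD} C.~Tian, B.~K.~Sriperumbudur, A.~Gretton, and Z.~Chen. Sobolev regularized MMD gradient flow. arXiv:2605.11884, 2026.

\end{thebibliography}

\end{document}
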